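\documentclass[reqno]{amsart}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pal}{\partial}
\newcommand{\la}{\lambda}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[The $G$-function as a single residue]
{The $G$-function for Extended Affine Weyl Frobenius Manifolds
of Type $A$ as a Single Residue}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Strachan's formula $G=-t^n/24$ for the
$G$-function of the Frobenius manifold
$\mathbb{C}^n/{\widetilde W}^{(k)}(A_{n-1})$, for all $n$ and $k$.
Each derivative of $G$ along a canonical coordinate is written as one
residue of a rational differential on the Riemann sphere, and this residue
is read off from the corrected trapezoidal rule. Neither the isomonodromic
$\tau$-function nor the structure of the caustic has to be determined.
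\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the formula
\begin{equation}
G=-\frac{1}{24}\,t^n
\label{main}
\end{equation}
for the $G$-function of the Frobenius manifold
$\mathbb{C}^n/{\widetilde W}^{(k)}(A_{n-1})$, $1\le k\le n-1$, which Dubrovin
and Zhang \cite{DZ1} constructed on the orbit space of an extended affine Weyl
group. The formula is due to Strachan \cite{S}, following low-dimensional
calculations in \cite{DZ2}.

The $G$-function is the part of the genus one free energy of a Frobenius
manifold which does not involve descendants, and it is governed by Getzler's
equation \cite{Ge}. We use the terminology of \cite{D}. At a semisimple point
let $u_1,\ldots,u_n$ be canonical coordinates, put $\pal_i=\pal/\pal u_i$, and
write the metric and its rotation coefficients as
\[
\sum_{i=1}^n \eta_i\,du_i^2\,,\qquad \eta_i=h_i^2\,,\qquad
\gamma_{ij}=\gamma_{ji}=\frac{\pal_i h_j}{h_i}\quad(i\ne j)\,.
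\]
No summation convention is used. The following result was conjectured by
Givental \cite{Gi} and proved by Dubrovin and Zhang.

\begin{theorem}[\cite{DZ2}]\label{DZ}
Up to an additive constant, the $G$-function of a semisimple Frobenius manifold
is $G=\log\tau_I-\frac1{24}\log J$, where
\[
\pal_i\log\tau_I=\frac12\sum_{j\ne i}(u_i-u_j)\gamma_{ij}^2\,,\qquad
J=\det\left(\frac{\pal t^\alpha}{\pal u_i}\right),
\]
and the $t^\alpha$ are flat coordinates.
\end{theorem}

\noindent Since $J$ is a constant multiple of $h_1\cdots h_n$, and
$\sum_j\pal_jh_i=0$ on any semisimple Frobenius manifold \cite{D}, the theorem
takes the familiar form
\begin{equation}
\pal_iG=\frac12\sum_{j\ne i}(u_i-u_j)\gamma_{ij}^2
-\frac1{24}\sum_{j\ne i}\gamma_{ij}\left(\frac{h_i}{h_j}-\frac{h_j}{h_i}\right).
\label{dG}
\end{equation}

There are several ways from here to (\ref{main}). The original proof \cite{S}
controls the singularities of $G$, using Hertling's theorem on caustics
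\cite{He} and an analogue of it as $t^n\to-\infty$, and concludes by
homogeneity. Kokotov and Korotkin \cite{KK} deduce the formula from an
expression for $\tau_I$ on Hurwitz spaces of genus zero and one, found by
varying a regularized Dirichlet integral. Kokotov and Strachan \cite{KS}
reprove that expression with the Rauch formulae, the Bergman projective
connection and an expansion of Schwarzian derivatives. One may also argue by
degrees in the Gromov--Witten theory of an orbifold line, once that theory and
the mirror theorems of \cite{MT,R} are available.

The closest work to ours is that of Dubrovin, Liu and Zhang \cite{DLZ}, who
compute rotation coefficients from a superpotential and point out, in their
Remark 2.6, that (\ref{main}) can be recovered from these and (\ref{dG}).
Turning sums over critical points into residues is also a known device. It is
used systematically for polynomial superpotentials in \cite{FLZZ}, where each
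sum is evaluated separately in terms of higher derivatives of the
superpotential.

What is added here is the observation that the two sums in (\ref{dG}) need not
be evaluated. Together they come from one differential, and the ratio $12$ of
their coefficients is the $12$ of the Euler--Maclaurin formula. As a result the
polar part which has to be found does not depend on the superpotential at all.
Besides Theorem \ref{DZ} and the description of the manifold by Laurent
polynomials, on which \cite{S,KK,KS} also rely, the proof uses only polynomial
interpolation and the residue theorem.

In section 2 the right-hand side of (\ref{dG}) is expressed through the
critical points of a Laurent polynomial. In section 3 the resulting sum is
evaluated.

\section{Critical points and the $G$-function}

Fix $k,m\ge1$ with $k+m=n$. A prime will denote the operator $x\,d/dx$. We need
two facts from the construction of
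$\mathbb{C}^n/{\widetilde W}^{(k)}(A_{n-1})$ (see \cite[section 3]{DZ1}, or the
summary in \cite[section 2.1]{KK}):

\begin{itemize}
\item the manifold is parametrized by $(a_1,\ldots,a_{n-1},t^n)\in\mathbb{C}^n$,
its points being the Laurent polynomials
\[
\la(x)=x^k+a_1x^{k-1}+\ldots+a_nx^{-m}\,,\qquad a_n=(-1)^ne^{mt^n}\,,
\]
where $t^n$ is the last flat coordinate;
\item outside an analytic hypersurface, $\la'$ has $n$ simple zeros
$x_1,\ldots,x_n\in\mathbb{C}^*$, the critical values $u_i=\la(x_i)$ are
distinct and are canonical coordinates, and
\[
\eta_i=\res_{x=x_i}\frac{1}{\la'}\,\frac{dx}{x}=\frac1{\la''(x_i)}\,.
\]
\end{itemize}

\noindent Other conventions multiply the $u_i$, or the metric, by a constant.
This does not change the one-form $dG$ given by (\ref{dG}). We work outside the
hypersurface, and put
\[
K_i(x)=\frac{x_i}{x-x_i}\,,\qquad
B_i(x)=-K_i'(x)=\frac{x\,x_i}{(x-x_i)^2}\,,\qquad B_{ij}=B_i(x_j)\,.
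\]
The formulae in the first lemma are known (compare \cite{KK,DLZ}), but they are
quickly derived.

\begin{lemma}\label{variation}
One has $\pal_it^n=\eta_i$, and $\gamma_{ij}=h_ih_jB_{ij}$ for $j\ne i$.
\end{lemma}

\begin{proof}
With $\pal_i$ acting at fixed $x$,
\begin{equation}
\pal_i\la=\eta_iK_i\la'\,.
\label{interp}
\end{equation}
Indeed, both sides are linear combinations of the $n$ monomials
$x^{-m},\ldots,x^{k-1}$, and both take the value $\delta_{ij}$ at each of the
$n$ points $x_j$. (For the left side, differentiate $\la(x_j)=u_j$ and use
$\la'(x_j)=0$.) The coefficient of $x^{-m}$ in (\ref{interp}) gives
$\pal_ia_n=m\eta_ia_n$, that is, $\pal_it^n=\eta_i$.

It also follows from (\ref{interp}) that
\[
\pal_i\left(\frac1{\la'}\right)=-\eta_i\frac{(K_i\la')'}{(\la')^2}
=\eta_i\left(\frac{K_i}{\la'}\right)'+2\eta_i\frac{B_i}{\la'}\,.
\]
Multiply by $dx/x$ and integrate over a small fixed circle around $x_j$,
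$j\ne i$. The exact term drops out, leaving $\pal_i\eta_j=2\eta_i\eta_jB_{ij}$.
Hence $\gamma_{ij}=\pal_i\eta_j/(2h_ih_j)=h_ih_jB_{ij}$.
\end{proof}

Substituting in (\ref{dG}), and using
$h_i^2-h_j^2=\eta_i\eta_j\big(\la''(x_j)-\la''(x_i)\big)$, we obtain
\begin{equation}
\pal_iG=-\frac{S_i}{24}\,\pal_it^n\,,\qquad
S_i=\sum_{j\ne i}
\frac{12(u_j-u_i)B_{ij}^2+\big(\la''(x_j)-\la''(x_i)\big)B_{ij}}{\la''(x_j)}\,.
\label{sum}
\end{equation}
So it remains to show that $S_i=1$.

\medskip

\noindent{\bf Example~} For $k=m=1$, the quantum cohomology of
$\mathbb{C}\mathbf{P}^1$, write $\la=x+a_1+q^2/x$. Then $x_{1,2}=\pm q$,
$u_{1,2}=a_1\pm2q$, $\la''(x_{1,2})=\pm2q$ and $B_{12}=-\frac14$. Thus
$S_1=(-3q+q)/(-2q)=1$.

\section{The $G$-function for extended affine Weyl groups}

The only local information needed is the following classical identity, which is
the trapezoidal rule for $\int_0^s(df/ds)\,ds$ with its first Euler--Maclaurin
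correction. Dots denote derivatives in $s$.

\begin{lemma}\label{trapezoid}
If $f(s)$ is holomorphic near $s=0$ and $f(0)=\dot f(0)=0$, then
\[
12f(s)+s^2\big(\ddot f(s)-\ddot f(0)\big)=6s\dot f(s)+O(s^5)\,.
\]
\end{lemma}

\begin{proof}
By linearity it is enough to take $f=s^2,s^3,s^4$, for which the identity reads
$12+0=12$, $12+6=18$ and $12+12=24$.
\end{proof}

\begin{theorem}
For all $n\ge2$ and $1\le k\le n-1$, the $G$-function of
$\mathbb{C}^n/{\widetilde W}^{(k)}(A_{n-1})$ is, up to an additive constant,
\[
G=-\frac1{24}\,t^n\,.
\]
\end{theorem}

\begin{proof}
Fix $i$ and consider the rational differential
\[
\omega=\frac{12(\la-u_i)B_i^2+\big(\la''-\la''(x_i)\big)B_i}{\la'}\;\frac{dx}{x}\,.
\]
At $x=0$ and $x=\infty$ the functions $\la,\la',\la''$ have poles of the same
order, while $B_i$ and $B_i\,dx/x$ are holomorphic. So $\omega$ is holomorphic
at both points, and its poles lie among $x_1,\ldots,x_n$. Its residue at $x_j$,
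$j\ne i$, is the $j$-th term of $S_i$. By the residue theorem,
\[
S_i=-\res_{x=x_i}\omega\,.
\]

Put $x=x_ie^s$. The prime becomes $d/ds$, the form $dx/x$ becomes $ds$, and
\[
B_i^{-1}=e^s-2+e^{-s}=s^2+\frac{s^4}{12}+O(s^6)\,,\qquad
B_i^2=\frac1{s^4}-\frac1{6s^2}+O(1)\,.
\]
Since $\la''-\la''(x_i)=O(s)$, Lemma \ref{trapezoid} with $f=\la-u_i$ gives
\[
12(\la-u_i)+B_i^{-1}\big(\la''-\la''(x_i)\big)=6s\la'+O(s^5)\,.
\]
Multiply this by $B_i^2\,ds/\la'$, which has a pole of order five. The left
side becomes $\omega$, and $\la'$ cancels on the right:
\[
\omega=\big(6sB_i^2+O(1)\big)\,ds=\left(\frac6{s^3}-\frac1s+O(1)\right)ds\,.
\]
Thus $S_i=1$ for every $i$, and (\ref{sum}) says that
$dG=-\frac1{24}\,dt^n$. The complement of the excluded hypersurface is
connected and dense, so $G+t^n/24$ is constant on it, and $G$ extends to the
whole manifold by the same formula.
\end{proof}

The regularity of $G$ along the caustic, which is a step in the proof of
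\cite{S}, is here a consequence. The proof also shows why the answer does not
depend on $k$: the numbers $k$ and $m$ are absent from the polar part of
$\omega$ at $x_i$, and the residue comes entirely from the term $s^4/12$ in
$B_i^{-1}$.

For comparison, take the Coxeter group $A_n$, with
$\la=x^{n+1}+a_1x^{n-1}+\ldots+a_n$ \cite{D}. Replace $x\,d/dx$ by $d/dx$,
$dx/x$ by $dx$, and $K_i$ by $1/(x-x_i)$. The same calculation gives
$\pal_iG=\frac1{24}\eta_i\res_{x_i}\omega$, but now $B_i^{-1}=s^2$ exactly,
where $s=x-x_i$. The residue vanishes, and one recovers the known result
\cite{He,S} that $G$ is constant.

\end{document}
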